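\documentclass[10pt]{article}
\usepackage{geometry}
\usepackage{amssymb,amsthm,amsmath}

\title{Homogenization of convolution energies\\ with arbitrary kernels in arbitrary periodic domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{remark}[definition]{Remark}
\newtheorem{example}[definition]{Example}

\def\e{\varepsilon}
\def\dx{\,dx}
\def\ZZ{\mathbb{Z}}
\def\NN{\mathbb{N}}
\def\rr{\mathbb{R}}
\def\CC{\mathcal{C}}
\def\fh{f_{\rm hom}}
\def\Ah{A_{\rm hom}}

\begin{document}
\maketitle

\noindent
{\bf Abstract.}
We show that quadratic convolution energies in a periodically perforated domain $\Gamma$-converge to the local functional given by the non-local cell formula, for every measurable periodic set and every non-negative measurable kernel. No regularity, connectedness, positivity or moment condition is needed if the reference domain is convex, and convexity is necessary for such a statement. On domains with continuous boundary it suffices that the cell formula be finite. The same holds for even convex integrands without growth conditions. Extension operators are replaced by a decomposition into clusters, which also gives the multi-phase limit of minimum problems and necessary and sufficient conditions for compactness.

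\bigskip

\section{Introduction}
This paper concerns the behaviour as $\e\to0$ of the convolution energies
\begin{equation}\label{Fq}
F_\e(u)=\frac1{\e^{d+2}}\int_{\Omega\cap\e E}\int_{\Omega\cap\e E}a\Bigl(\frac{y-x}\e\Bigr)(u(y)-u(x))^2\,dy\dx,
\end{equation}
where $\Omega\subset\rr^d$ is open, $E$ is a $1$-periodic set and $a\ge0$. Such energies model a population that disperses by jumps of length of order $\e$ and cannot settle outside $\e E$. For the theory in domains without holes we refer to \cite{PZ,AABPT}.

Braides and Piatnitski \cite{BP} proved that the $\Gamma$-limit of \eqref{Fq} is the functional $\int_\Omega\fh(\nabla u)\dx$ on $H^1(\Omega)$, where
\begin{equation}\label{cellq}
\fh(z)=\inf\Bigl\{\int_{(0,1)^d\cap E}\int_E a(y-x)(w(y)-w(x))^2\,dy\dx:\ w(y)-\langle z,y\rangle\hbox{ is $1$-periodic}\Bigr\}.
\end{equation}
They assume that $\rr^d\setminus E$ is a periodic array of disjoint compact Lipschitz sets, that $a(\xi)\le C(1+|\xi|)^{-d-2-\kappa}$ for some $\kappa>0$, and that
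\begin{equation}\label{low}
a(\xi)\ge c>0\qquad\hbox{if }|\xi|\le r_0.
\end{equation}
They also give an example in which \eqref{low} fails and the limit degenerates.

These hypotheses have since been weakened. Braides, Chiad\`o Piat and D'Elia \cite{BCD} treat all connected periodic Lipschitz sets, with kernels that satisfy \eqref{low} and have finite moments. Braides, Scalabrino and Trifone \cite{BST} consider arrays of disjoint compact sets, with radially decreasing kernels whose range is large enough to connect them. Cherdantsev, Piatnitski and Vel\v ci\'c \cite{CPV} need no regularity of the open set $E$, provided that it is connected by steps that are short compared with $r_0$. A general two-scale theory for irreducible random walks with finite second moments is due to Faggionato \cite{F}. In all these homogenization theorems the medium is connected by the interactions, and a moment of the kernel is finite.

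We prove that no such hypothesis is needed. {\em If $\Omega$ is bounded and convex, then for every measurable periodic set $E$ and every measurable kernel $a\ge0$ the energies \eqref{Fq} $\Gamma$-converge to the functional with integrand \eqref{cellq}} (Theorem \ref{t-hom}). The integrand is a quadratic form that may vanish in some directions and be infinite in others, and the domain of the limit changes accordingly. If $\fh$ is finite, for instance if $a$ has finite second moment, the result holds on every bounded $\Omega$ with continuous boundary. Some restriction of this kind is necessary: on each such $\Omega$ which is not convex there is a bounded integrable kernel satisfying \eqref{low} for which no $\Gamma$-limit exists, even with $E=\rr^d$ (Proposition \ref{p-opt}).

At this level of generality there are no extension operators. In their place we use a Decomposition Theorem. Apart from points that interact with nothing, the medium splits into countably many {\em clusters}, and each cluster is exhausted by sets on which a Poincar\'e inequality holds. The integer translates of a cluster form a {\em phase}. A sequence with bounded energy has one limit $u_k$ on each phase, and the energy of these limits is
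\begin{equation}\label{multi}
\sum_k\int_\Omega f_k(\nabla u_k)\dx,
\end{equation}
where $f_k$ is the cell formula of the $k$-th phase (Theorem \ref{t-multi}). It is \eqref{multi} that governs minimum problems, and it yields the strong convergence of minimizers on every phase. The form $f_k$ vanishes exactly on the vectors orthogonal to all the periods of the corresponding cluster. This covers the degenerate situations pointed out in \cite{BP} and \cite{BST}. We also characterize the media for which sequences with bounded energy are compact (Theorem \ref{t-comp}).

The proofs use only convexity and the fact that $u$ is scalar. We therefore give them for periodic even convex integrands with values in $[0,+\infty]$ and no growth conditions. We do not treat the vector-valued non-convex integrands that are allowed in \cite{BCD}, nor periods that are not proportional to $\e$, for which see \cite{BST}.

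The lower bound is obtained by averaging over lattice translations, as is classical for convex problems \cite{M} and as is done in \cite{BP} to reduce to one cell. Here the averages are weighted by a test function, which avoids blow-up and boundary matching, and we pass to the limit by Koml\'os' theorem \cite{K}. For the upper bound we join correctors by maxima and minima instead of cut-off functions, using the representation of piecewise-affine functions in \cite{O}. The first step of the Decomposition Theorem is a version of the existence of small sets for Markov chains \cite{N}. For local energies, connectedness in the energetic sense goes back to Zhikov \cite{Z}; see also \cite{BB} for multi-phase limits, \cite{DE} for degenerate matrices, and \cite{CD} for scalar convex integrands without upper bounds.

\section{Setting of the problem}
We consider a Borel function $h:\rr^d\times\rr^d\times\rr\to[0,+\infty]$ such that

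\smallskip
$\bullet$ $h(x+j,y+j,t)=h(x,y,t)$ for all $j\in\ZZ^d$;

$\bullet$ $h(x,y,\cdot)$ is convex, even and lower semicontinuous, and $h(x,y,0)=0$.

\smallskip\noindent
In particular $h$ is non-decreasing in $|t|$. Unless otherwise stated, $\Omega$ is a bounded open subset of $\rr^d$. For $u\in L^2(\Omega)$ we set
\begin{equation}\label{Fh}
F_\e(u)=F_\e(u,\Omega)=\frac1{\e^d}\int_\Omega\int_\Omega h\Bigl(\frac x\e,\frac y\e,\frac{u(y)-u(x)}\e\Bigr)dy\dx.
\end{equation}
Let $Y=[0,1)^d$, and let $\mathcal A(z)$ be the set of measurable functions $w:\rr^d\to\rr$ such that $w(y)-\langle z,y\rangle$ is $1$-periodic. The cell formula is
\begin{equation}\label{cell}
\fh(z)=\inf_{w\in\mathcal A(z)}\int_Y\int_{\rr^d}h(x,y,w(y)-w(x))\,dy\dx.
\end{equation}
The energies \eqref{Fq} and formula \eqref{cellq} correspond to the {\em quadratic case}
\begin{equation}\label{hq}
h(x,y,t)=\chi_E(x)\chi_E(y)\,a(y-x)\,t^2,
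\end{equation}
where $E$ is any measurable periodic set and $a:\rr^d\to[0,+\infty)$ is any measurable function (we fix Borel representatives).

Exchanging the first two variables of $h$ affects neither \eqref{Fh} nor, by periodicity, \eqref{cell}. After symmetrization we may then assume that $h(x,y,t)=h(y,x,t)$, and that $a$ is even.

\subsection{Notation}
The letter $C$ stands for positive constants independent of $\e$. The parameter $\e$ runs through an arbitrary positive sequence tending to $0$, and subsequences are not relabelled. Periodic means $\ZZ^d$-periodic.

$B_R$ is the open ball with centre $0$ and radius $R$, and $\Omega(\eta)=\{x\in\Omega:{\rm dist}(x,\partial\Omega)>\eta\}$.

$\rho_\eta=\eta^{-d}\rho(\cdot/\eta)$, where $\rho\in C_c^\infty(B_1)$ is non-negative and has integral $1$. Functions on $\Omega$ are extended by $0$.

An open set has {\em continuous boundary} if near each boundary point it is, in suitable coordinates, the subgraph of a continuous function.

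We often use that if $H$ is periodic and integrable on $Y$, then $H(\cdot/\e)$ converges weakly in $L^1_{\rm loc}$ to $\int_YH\,dy$. For $\Gamma$-convergence we refer to \cite{DM}.

\subsection{Preliminaries for local functionals}
Let $f:\rr^d\to[0,+\infty]$ be convex, even and lower semicontinuous, with $f(0)=0$. Since $f$ need not be coercive, we define its integral functional on the whole of $L^2(\Omega)$ by
\begin{equation}\label{If}
I_f(u)=I_f(u,\Omega)=\sup_{\eta>0}\int_{\Omega(\eta)}f(\nabla(\rho_\eta*u))\dx.
\end{equation}
By Jensen's inequality and Fatou's lemma, $I_f$ is convex and lower semicontinuous, and $I_f(u)=\int_\Omega f(\nabla u)\dx$ if $u\in W^{1,1}_{\rm loc}(\Omega)$.

\begin{remark}\label{r-quad}\rm
Let $V$ be a subspace and let $A$ be a non-negative symmetric matrix. Suppose that $f(z)=\langle Az,z\rangle$ on $V$ and $f=+\infty$ elsewhere. Then $I_f(u)$ is finite if and only if, in the sense of distributions, $\partial_eu=0$ for all $e\perp V$ and $A^{1/2}\nabla u\in L^2(\Omega;\rr^d)$. In that case $I_f(u)=\int_\Omega|A^{1/2}\nabla u|^2dx$. If $V=\rr^d$ and $A$ is positive definite, the domain of $I_f$ is $H^1(\Omega)$.
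\end{remark}

A continuous function on a convex open set $U$ is {\em piecewise affine} if at each point it agrees with one of finitely many distinct affine functions $\ell_1,\dots,\ell_N$, its {\em pieces}. The following lemma is taken from \cite{O}.

\begin{lemma}[max-min representation]\label{l-maxmin}
For such a function $u$ there is a family $\mathcal J$ of non-empty subsets of $\{1,\dots,N\}$ such that $u=\Lambda(\ell_1,\dots,\ell_N)$ in $U$, where $\Lambda(s)=\max_{J\in\mathcal J}\min_{i\in J}s_i$.
\end{lemma}

\begin{proof}
Given $x\ne y$ in $U$, there is $i$ with $\ell_i(x)\ge u(x)$ and $\ell_i(y)\le u(y)$. Indeed, subtracting an affine function we may suppose that $u(x)=u(y)=0$, and then some piece with non-positive slope along the segment from $x$ to $y$ vanishes at a point of that segment. Hence, with $J_x=\{i:\ell_i(x)\ge u(x)\}$, we have $\min_{i\in J_x}\ell_i(y)\le u(y)$, with equality if $x=y$. Take $\mathcal J=\{J_x:x\in U\}$.
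\end{proof}

\begin{proposition}[approximation in energy]\label{p-app}
Suppose that $\Omega$ is convex, or that $\Omega$ has continuous boundary and $f$ is finite. If $I_f(u)<+\infty$, then there are $u_n\to u$ in $L^2(\Omega)$ such that $\limsup_nI_f(u_n)\le I_f(u)$, each $u_n$ is piecewise affine on a convex open set containing $\Omega$, and $f$ is finite at the gradients of its pieces.
\end{proposition}

\begin{proof}
Let $D=\{f<+\infty\}$, let $V$ be its linear span, and let $D^\circ$ be its interior relative to $V$. Then $0\in D^\circ$ and $f$ is continuous on $D^\circ$.

It suffices to approximate $u$ by functions $v$ that are smooth on a convex open set $U\supset\overline\Omega$ and satisfy $\nabla v\in D^\circ$ in $U$. Indeed, such a $v$ has the form $\tilde v\circ\Pi$, with $\Pi$ the orthogonal projection on $V$. The interpolations of $\tilde v$ on finer and finer standard triangulations of $V$ converge to $\tilde v$, together with their gradients, locally uniformly in $\Pi U$. Their compositions with $\Pi$, restricted to a convex open set $U'$ with $\Omega\subset U'\Subset U$, are eventually of the required form, and their energies tend to $I_f(v)$.

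Let $\Omega$ be convex, with $0\in\Omega$. For $s\in(0,1)$ take $\eta$ so small that $U=s^{-1}\Omega(\eta)$ contains $\overline\Omega$, and set $v(x)=(\rho_\eta*u)(sx)$. Since $I_f(u)$ is finite, the continuous function $\nabla(\rho_\eta*u)$ takes values in $\overline D$ on $\Omega(\eta)$. Hence $\nabla v\in s\overline D\subset D^\circ$ in $U$. Moreover $I_f(v)\le s^{-d}I_f(u)$. We conclude by letting $\eta\to0$ and then $s\to1$.

Now let $\Omega$ have continuous boundary and let $f$ be finite. There are finitely many non-negative $\psi_i\in C_c^\infty(\rr^d)$ and vectors $\nu_i$ such that $\sum_i\psi_i\le1$, with equality near $\overline\Omega$, and
\begin{equation}\label{segm}
(\overline\Omega\cap{\rm supp}\,\psi_i)+\tau\nu_i\subset\Omega\qquad\hbox{for all small }\tau>0.
\end{equation}
Choose $\eta=\eta(\tau)\le\tau$ such that these compact sets lie in $\Omega(\eta)$. Let $T:\rr\to\rr$ be smooth and bounded with $0\le T'\le1$, and set
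$$
g_\tau=T(\rho_\eta*u),\qquad v_\tau=\sum_i\psi_i\,g_\tau(\cdot+\tau\nu_i),\qquad r_\tau=\sum_i\bigl(g_\tau(\cdot+\tau\nu_i)-T(u)\bigr)\nabla\psi_i.
$$
Then $v_\tau\in C_c^\infty(\rr^d)$ and $v_\tau\to T(u)$ in $L^2(\Omega)$ as $\tau\to0$, while $r_\tau$ is uniformly bounded and tends to $0$ in $L^2(\Omega)$. In $\Omega$ we have $\nabla v_\tau=\sum_i\psi_i\nabla g_\tau(\cdot+\tau\nu_i)+r_\tau$. We use convexity and the inequalities $f(\nabla g_\tau)\le f(\nabla(\rho_\eta*u))$ and $\sum_i\psi_i(\cdot-\tau\nu_i)\le1+C\tau$ to obtain, for $s\in(0,1)$,
$$
I_f(sv_\tau)\le s(1+C\tau)I_f(u)+(1-s)\int_\Omega f\Bigl(\frac{s\,r_\tau}{1-s}\Bigr)dx.
$$
The last term vanishes as $\tau\to0$, since $f$ is continuous and $f(0)=0$. It remains to let $s\to1$ and to let $T$ tend to the identity, with $T(0)=0$.
\end{proof}

\section{A decomposition theorem}
We record which pairs of points interact by means of the symmetric kernel
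$$
b(x,y)=\sum_{n\ge1}2^{-n}\min\{h(x,y,n),1\}.
$$
It takes values in $[0,1]$ and vanishes exactly where $h(x,y,\cdot)\equiv0$. By convexity $\min\{h(x,y,n),1\}|t|\le n(1+h(x,y,t))$, so that
\begin{equation}\label{bh}
b(x,y)|t|\le2(1+h(x,y,t)).
\end{equation}
In the quadratic case we also have
\begin{equation}\label{bq}
\tfrac12\min\{h(x,y,1),1\}\le b(x,y)\le6h(x,y,1).
\end{equation}
In this section sets are identified if they differ by a null set.

\begin{definition}\label{d-cl}
A measurable set $S$ is {\em invariant} if $b=0$ almost everywhere on $S\times(\rr^d\setminus S)$. A {\em cluster} is an invariant set of positive measure whose only invariant subsets are $\emptyset$ and itself. The set of {\em isolated points} is $P_0=\{x:\int_{\rr^d}b(x,y)\,dy=0\}$.
\end{definition}

In the quadratic case $P_0$ contains the perforation $\rr^d\setminus E$.

\begin{theorem}[decomposition theorem]\label{t-dec}
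There are at most countably many clusters, and they form a partition of $\rr^d\setminus P_0$. Each cluster is the union of an increasing sequence of bounded sets $K_n$ of positive measure with the following property: for each $n$ there are $C$ and $R$ such that
\begin{equation}\label{poinc}
\int_{K_n}\int_{K_n}|w(y)-w(x)|^p\,dy\dx\le C\int_{B_R}\int_{B_R}b(x,y)|w(y)-w(x)|^p\,dy\dx
\end{equation}
for $p\in\{1,2\}$ and all measurable functions $w$.
\end{theorem}

\begin{proof}
We call a bounded set of positive measure {\em controlled} if it satisfies an inequality of the form \eqref{poinc}.

\smallskip\noindent
{\bf Step 1.} {\em Countably many controlled sets cover $\rr^d\setminus P_0$.} For $R\in\NN$ and $g$ in a countable dense subset of $L^2(B_R)\setminus\{0\}$, consider the measurable set
$$
K=\bigl\{x\in B_R:\ \|b(x,\cdot)-g\|<\tfrac14\|g\|\bigr\},
$$
where the norm is that of $L^2(B_R)$. The union of these sets is $\rr^d\setminus P_0$. If $x,x'\in K$, then
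$$
\int_{B_R}b(x,y)b(x',y)\,dy\ge\bigl(1-\tfrac14-\tfrac14-\tfrac1{16}\bigr)\|g\|^2=:\gamma>0.
$$
Since $b\le1$, it follows that
$$
\gamma|w(x)-w(x')|^p\le2\int_{B_R}\bigl(b(x,y)|w(y)-w(x)|^p+b(x',y)|w(y)-w(x')|^p\bigr)dy.
$$
Integrating over $K\times K$ we see that $K$ is controlled if $|K|>0$.

\smallskip\noindent
{\bf Step 2.} {\em If $K$ is controlled, $K'$ is bounded and $\int_Kb(x,y)\,dy\ge\gamma>0$ for $x\in K'$, then $K\cup K'$ is controlled.} For $x\in K'$ and $x'\in K$ we have
$$
\gamma|w(x)-w(x')|^p\le2\int_Kb(x,y)|w(y)-w(x)|^p\,dy+2\int_K|w(y)-w(x')|^p\,dy.
$$
This bounds the integral over $K'\times K$. The integral over $K'\times K'$ is then bounded by inserting a point of $K$ and averaging over it.

\smallskip\noindent
{\bf Step 3.} Starting from a controlled set $K_1$ of Step 1, define
\begin{equation}\label{Kn}
K_{n+1}=K_n\cup\Bigl\{x\in B_n:\int_{K_n}b(x,y)\,dy\ge\frac1n\Bigr\},\qquad\CC=\bigcup_nK_n.
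\end{equation}
All the sets $K_n$ are controlled. Every $x$ with $\int_\CC b(x,y)\,dy>0$ belongs to $\CC$, so $\CC$ is invariant. If $S$ is invariant, then \eqref{poinc} with $w=\chi_S$ shows that $\chi_S$ is constant on each $K_n$, hence on $\CC$. Thus $\CC$ is a cluster.

Countably many of these clusters cover $\rr^d\setminus P_0$. Two clusters are equal or disjoint, because their intersection is invariant. No cluster meets $P_0$ in positive measure, because all measurable subsets of $P_0$ are invariant. Hence there are no other clusters.
\end{proof}

Integer translations permute the clusters. A {\em phase} is the union $\CC+\ZZ^d$ of the translates of a cluster $\CC$. We denote the phases by $P_1,P_2,\dots$; they are disjoint periodic sets, finite or countable in number. If $P_k=\CC+\ZZ^d$, we set
$$
\theta_k=|P_k\cap Y|>0,\qquad G_k=\{l\in\ZZ^d:\CC+l=\CC\},\qquad h_k(x,y,t)=\chi_{P_k}(x)\chi_{P_k}(y)h(x,y,t).
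$$
The {\em group of periods} $G_k$ does not depend on the choice of $\CC$ in $P_k$. Let $F_\e^k$ and $f_k$ be defined by \eqref{Fh} and \eqref{cell} with $h_k$ in place of $h$. Different phases do not interact, and test functions can be chosen independently on each of them. Therefore
\begin{equation}\label{sum}
F_\e=\sum_{k\ge1}F_\e^k,\qquad\fh=\sum_{k\ge1}f_k.
\end{equation}

Let $K_n$ be the sets associated with a cluster of $P_k$. Applying \eqref{poinc} to $w\chi_{P_k}$ and using \eqref{bh} or \eqref{bq}, we get
\begin{equation}\label{poinc-h}
\int_{K_n}\int_{K_n}|w(y)-w(x)|^p\,dy\dx\le C\Bigl(1+\int_{B_R}\int_{B_R}h_k(x,y,w(y)-w(x))\,dy\dx\Bigr)
\end{equation}
with $p=1$, and also with $p=2$ in the quadratic case. Take $w(y)=u(\e(j+y))/\e$ and sum over $j$. Since the balls $j+B_R$ have bounded overlap, for $\Omega'\Subset\Omega$ and small $\e$ we obtain
\begin{equation}\label{poinc-e}
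\e^d\sum_{j\in\ZZ^d,\ \e j\in\Omega'}\int_{K_n}\int_{K_n}|u(\e(j+y))-u(\e(j+x))|^p\,dy\dx\le C\e^p(1+F_\e^k(u)),
\end{equation}
for the same values of $p$, with $C$ depending on $n$.

As a first application we determine when compactness holds. This result is not needed for homogenization.

\begin{theorem}[compactness theorem]\label{t-comp}
Let $E$ be a periodic set of positive measure such that $h(x,y,\cdot)\equiv0$ for $(x,y)\notin E\times E$. Consider sequences $\{u_\e\}$ that are bounded in $L^2(\Omega)$ and have bounded energy.

{\rm(i)} Every such sequence has a subsequence with $\|u_\e-u\|_{L^1(\Omega\cap\e E)}\to0$ for some $u\in L^2(\Omega)$ if and only if $E$ is a cluster.

{\rm(ii)} In the quadratic case with $a\in L^1(\rr^d)$, every such sequence has a subsequence with $\|u_\e-u\|_{L^2(\Omega'\cap\e E)}\to0$ for some $u\in L^2(\Omega)$ and all $\Omega'\Subset\Omega$ if and only if $E$ is a cluster and
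\begin{equation}\label{deg}
\gamma:=\mathop{\rm ess\,inf}_{x\in E}\int_Ea(y-x)\,dy>0.
\end{equation}
\end{theorem}

Note that \eqref{low} implies \eqref{deg} for every measurable $E$, as one sees by dividing $Y$ into finitely many cubes of diameter less than $r_0$.

\begin{proof}
Let $E=\bigcup_nK_n$ be a cluster. The sets $Y_n=\{y\in Y:y,y+e_1,\dots,y+e_d\in K_n\}$ increase to $Y\cap E$. Fix $n$ with $|Y_n|>0$, and let $\bar u_\e$ be equal on each cube $\e(j+Y)$ to the average of $u_\e$ on $\e(j+Y_n)$. These functions are bounded in $L^2$. By \eqref{poinc-e}, for all $\Omega'\Subset\Omega$ and small $\e$,
$$
\|u_\e-\bar u_\e\|_{L^p(\Omega'\cap\e(Y_n+\ZZ^d))}+\sum_{i=1}^d\|\bar u_\e(\cdot+\e e_i)-\bar u_\e\|_{L^p(\Omega')}\le C\e.
$$
As $\bar u_\e$ is piecewise constant, this gives $\|\bar u_\e(\cdot+\xi)-\bar u_\e\|_{L^p(\Omega')}\le C(|\xi|+\e)$ for small $\xi$. By the Riesz--Kolmogorov theorem and a diagonal argument, along a subsequence
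\begin{equation}\label{cn}
\|u_\e-u\|_{L^p(\Omega'\cap\e(Y_n+\ZZ^d))}\to0\qquad\hbox{for all $n$ and all }\Omega'\Subset\Omega.
\end{equation}
The limit $u\in L^2(\Omega)$ does not depend on $n$, because the sets $Y_n$ are nested. The rest of $\Omega\cap\e E$ has measure at most $C|(Y\cap E)\setminus Y_n|+|\Omega\setminus\Omega'|$. The Cauchy--Schwarz inequality then gives the convergence in (i).

Assume in addition \eqref{deg}. Choose $m\ge1$ such that $a_m=\min\{a,m\}\chi_{B_m}$ satisfies $\|a-a_m\|_{L^1}<\gamma/2$. By \eqref{bq}, $b(x,y)\ge a_m(y-x)/(2m)$ on $E\times E$, so that $\int_{E\cap(x+B_m)}b(x,y)\,dy\ge\gamma/(4m)$ for almost every $x\in E$. Since $b\le1$, for every $R$ and for large $n$ we have $\int_{K_n}b(x,y)\,dy\ge\gamma/(8m)$ almost everywhere in $E\cap B_R$. By \eqref{Kn}, $Y_n=Y\cap E$ for large $n$, and \eqref{cn} with $p=2$ is the convergence in (ii).

Conversely, suppose that $E$ is not a cluster. We claim that there is an invariant set $S\subset E$, periodic with respect to a subgroup of finite index of $\ZZ^d$, such that $S$ and $E\setminus S$ have positive measure. If $|E\cap P_0|>0$, take a periodic subset of $E\cap P_0$ with half its density. If there are at least two phases, take one of them. Otherwise $E=\CC+\ZZ^d$ and $G_1\ne\ZZ^d$. Then $G_1$ is contained in a proper subgroup $G$ of finite index, and we take $S=\CC+G$. The functions $\chi_{\e S}$ have zero energy. For any $u$ and any cube $\Omega'\Subset\Omega$,
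$$
\int_{\Omega'\cap\e E}|\chi_{\e S}-u|\dx\to\int_{\Omega'}(\theta'|1-u|+\theta''|u|)\dx>0,
$$
where $\theta',\theta''>0$ are the densities of $S$ and $E\setminus S$. So compactness fails in both (i) and (ii).

Finally, if $\gamma=0$, choose periodic sets $S_\e\subset E$ with $0<|S_\e\cap Y|<\e$ on which $\int_Ea(y-x)\,dy\le\e^2$. The functions $u_\e=|S_\e\cap Y|^{-1/2}\chi_{\e S_\e}$ satisfy $F_\e(u_\e)\le2\|u_\e\|_{L^2(\Omega)}^2\le C$. They are concentrated on sets of vanishing measure, while $\int_{\Omega'}u_\e^2\dx\to|\Omega'|$ for every cube $\Omega'\Subset\Omega$. This excludes the convergence in (ii).
\end{proof}

\section{Homogenization}
We use two notions of convergence. The first is strong convergence in $L^2(\Omega)$ or $L^2_{\rm loc}(\Omega)$. The energies \eqref{Fq} do not depend on the values of $u$ in the perforation, so their $\Gamma$-limit in $L^2_{\rm loc}(\Omega)$ is the same as the $\Gamma$-limit with respect to the convergence of extensions used in \cite{BP}. The second notion distinguishes the phases.

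\begin{definition}\label{d-conv}
We write $u_\e\rightharpoonup(u_k)$ if $\{u_\e\}$ is bounded in $L^2(\Omega)$ and $\chi_{\e P_k}u_\e$ converges weakly in $L^2(\Omega)$ to $\theta_ku_k$ for every $k\ge1$.
\end{definition}

Every bounded sequence has a subsequence that converges in this sense. If $u_\e\to u$ in $L^2(\Omega)$, then $u_k=u$ for all $k$.

\begin{theorem}[homogenization theorem]\label{t-hom}
The infimum in \eqref{cell} is attained, and $\fh$ is convex, even and lower semicontinuous. Let $\Omega$ be a bounded open set, and assume one of the following conditions:

{\rm(A)} $\Omega$ is convex;

{\rm(B)} $\Omega$ has continuous boundary and $\fh$ is finite.

\noindent
Then $F_\e$ $\Gamma$-converge to $F_{\rm hom}=I_{\fh}$, both in $L^2(\Omega)$ and in $L^2_{\rm loc}(\Omega)$.

In the quadratic case $V=\{\fh<+\infty\}$ is a subspace, $\fh(z)=\langle\Ah z,z\rangle$ on $V$ for a non-negative symmetric matrix $\Ah$, and
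$$
F_{\rm hom}(u)=\begin{cases}\displaystyle\int_\Omega|\Ah^{1/2}\nabla u|^2dx&\hbox{if }\Ah^{1/2}\nabla u\in L^2(\Omega;\rr^d)\hbox{ and }\partial_eu=0\hbox{ for all }e\perp V,\\[2mm]+\infty&\hbox{otherwise.}\end{cases}
$$
Moreover $f_k(z)=0$ if and only if $z\perp G_k$, so that $\fh(z)=0$ if and only if $z$ is orthogonal to all the groups $G_k$.
\end{theorem}

If $E$ is open and connected and \eqref{low} holds, then $E$ is a cluster and $G_1=\ZZ^d$. If in addition $a$ has finite second moment, then $V=\rr^d$, the matrix $\Ah$ is positive definite, and we recover the theorem of \cite{BP}. Unbounded domains and boundary data are treated in Proposition \ref{p-dir}.

\begin{theorem}[multi-phase limit]\label{t-multi}
{\rm(i)} For every bounded open set $\Omega$, if $u_\e\rightharpoonup(u_k)$ then
$$
\liminf_{\e\to0}F_\e(u_\e)\ge\sum_kI_{f_k}(u_k).
$$

{\rm(ii)} Assume {\rm(A)} or {\rm(B)}. If $\sum_k\theta_k\|u_k\|_{L^2(\Omega)}^2<+\infty$, then there is a bounded sequence $\{u_\e\}$ in $L^2(\Omega)$ such that $\|u_\e-u_k\|_{L^2(\Omega\cap\e P_k)}\to0$ for all $k$ and $F_\e(u_\e)\to\sum_kI_{f_k}(u_k)$.
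\end{theorem}

\begin{corollary}[convergence of minimum problems]\label{c-min}
Assume {\rm(A)} or {\rm(B)}, and let $g\in L^2(\Omega)$. Let $u_\e$ and $u_k$ be the unique solutions of
$$
m_\e=\min_u\Bigl\{F_\e(u)+\int_\Omega(u-g)^2dx\Bigr\},\qquad m^k=\min_u\Bigl\{I_{f_k}(u)+\theta_k\int_\Omega(u-g)^2dx\Bigr\}.
$$
Then $m_\e\to\sum_km^k$, $u_\e=g$ on $\Omega\cap\e P_0$, and $\|u_\e-u_k\|_{L^2(\Omega\cap\e P_k)}\to0$ for every $k\ge1$.
\end{corollary}

\begin{example}\rm
(a) The degenerate example in \cite[Section 4]{BP} is a planar grid of bars of width $\delta<\frac14$, where $a$ is the characteristic function of the square of side $\delta$ centred at $(0,\frac12)$. The clusters are the vertical bars, together with short adjacent portions of the horizontal ones. There is one phase, and $G_1=\ZZ e_2$. The $\Gamma$-limit is therefore $\alpha\int_\Omega(\partial_2u)^2dx$ with $\alpha>0$. The cell formula remains valid, and only the domain of the limit changes. (The two variables appear to be interchanged in the discussion in \cite{BP}.)

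(b) In $\rr^3$ let $E$ consist of the cylinders of radius $\frac18$ around the lines $(t,0,\frac12)$, $(\frac12,t,0)$, $(0,\frac12,t)$ and their integer translates, and let $a=\chi_{B_{1/8}}$. There are three phases of equal density $\theta$, and $f_k(z)=\alpha z_k^2$ with $\alpha>0$. Then $F_{\rm hom}(u)=\alpha\int_\Omega|\nabla u|^2dx$ is coercive, but it does not describe the minimizers in Corollary \ref{c-min}. On the $k$-th phase they converge to the minimizer of $\int_\Omega(\alpha(\partial_ku)^2+\theta(u-g)^2)\dx$.

(c) Let $E$ be a periodic array of balls at positive distance from each other, and let $a(\xi)=|\xi|^{-d-2}e^{-|\xi|}$. The second moment is infinite, and so is the cell energy of every non-constant affine function. Nevertheless $\fh$ is finite, since we may take $w$ constant on each ball. So (B) applies.
\end{example}

The next result shows that, among bounded open sets with continuous boundary, the convex ones are exactly those on which all the energies \eqref{Fq} have a $\Gamma$-limit.

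\begin{proposition}[necessity of convexity]\label{p-opt}
Let $\Omega$ be a bounded open set that is the interior of its closure and is not convex. Then there is a bounded integrable kernel $a$ satisfying \eqref{low} such that the energies \eqref{Fq} with $E=\rr^d$ have no $\Gamma$-limit as $\e\to0$, either in $L^2(\Omega)$ or in $L^2_{\rm loc}(\Omega)$.
\end{proposition}

\begin{proof}
The set $\overline\Omega$ is not convex, so some segment with endpoints in $\Omega$ contains a point outside $\overline\Omega$. Write $x=(x_1,x')$ and let $B'_r$ denote balls in $\rr^{d-1}$; if $d=1$ the variable $x'$ is omitted. After a rigid motion, there are $r>0$ and open intervals $I_-\subset(-\infty,0)$ and $I_+\subset(0,+\infty)$ such that
$$
I_\pm\times B'_r\Subset\Omega,\qquad([-r,r]\times B'_r)\cap\Omega=\emptyset.
$$
Let $L_n=2^{4^n}$, so that $L_{n+1}=L_n^4$. Take $0\not\equiv\psi\in C_c^\infty(B'_{r/2})$ and set
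$$
a(\xi)=\chi_{\{|\xi'|<1\}}\sum_{n\ge0}L_n^{-2}\chi_{\{|\xi_1|<L_n\}},\qquad u(x)=\psi(x')\chi_{\{x_1>0\}}.
$$
This kernel is bounded and integrable, and $a\ge\frac14$ on $B_1$. Only pairs with $|y'-x'|<\e$ interact.

First let $\e=L_n^{-2}$. If $x_1$ and $y_1$ have the same sign, then $|u(y)-u(x)|\le C\e$, and these pairs give a bounded contribution to $F_\e(u)$. If they have opposite signs and $u(x)\ne u(y)$, then $|y_1-x_1|>r$. For large $n$ this gives $a((y-x)/\e)\le2L_{n+1}^{-2}=2\e^4$. Such pairs form a set of measure at most $C\e^{d-1}$, so they contribute at most $C\e$. Hence $F_\e(u)$ is bounded along this sequence.

Next let $\e=\lambda/L_n$ with $\lambda>{\rm diam}\,\Omega$. Then $a((y-x)/\e)\ge\e^2/\lambda^2$ for all $x,y\in\Omega$ with $|y'-x'|<\e$. If $u_\e\to u$ in $L^2_{\rm loc}(\Omega)$, we get
$$
F_\e(u_\e)\ge\frac1{\lambda^2\e^d}\int_{B'_\e}\int_{I_-}\int_{I_+}\int_{B'_{r/2}}\bigl(u_\e(y_1,x'+\zeta)-u_\e(x_1,x')\bigr)^2dx'\,dy_1\,dx_1\,d\zeta.
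$$
The inner triple integral tends to $|I_-||I_+|\int\psi^2dx'>0$, uniformly in $\zeta\in B'_\e$. Thus $F_\e(u_\e)\ge1/(C\e)$, and along this sequence the $\Gamma$-limit at $u$ is $+\infty$.
\end{proof}

\begin{remark}\rm
Periodicity cannot be weakened to uniform almost periodicity. Let $\Omega=(0,1)\subset\rr$ and, with $L_n$ as above,
$$
h(x,y,t)=t^2\sum_nL_n^{-2}\chi_{D_n}(x,y),\qquad D_n=\bigl\{\lfloor x/L_n\rfloor=\lfloor y/L_n\rfloor,\ |x-y|>L_n/4\bigr\}.
$$
The coefficient of $t^2$ is a uniform limit of periodic ones. For $\e=4/L_n$, functions that are constant on the intervals $\e L_{n-1}[i,i+1)$, $i\in\ZZ$, have zero energy, so the $\Gamma$-limit along this sequence is $0$. For $\e=1/L_n$, the energy is at least $\e^{-1}\iint_{\{|x-y|>1/4\}}(u(y)-u(x))^2dy\dx$, so the $\Gamma$-limit is $+\infty$ at every non-constant function.
\end{remark}

The proofs of Theorems \ref{t-hom} and \ref{t-multi} consist of a closure property of the cell problem (Proposition \ref{p-cell}), a lower bound (Proposition \ref{p-low}) and an upper bound (Proposition \ref{p-up}). The first uses Koml\'os' theorem \cite{K}: a sequence that is bounded in $L^1$ of a set of finite measure has a subsequence such that the arithmetic means of every further subsequence converge almost everywhere to one and the same integrable function.

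\begin{proposition}[closure of the cell problem]\label{p-cell}
Fix a phase $P_k$, $z\in\rr^d$ and $M<+\infty$. Let $w_n$ be measurable functions on $\rr^d$ such that, for all $l\in\ZZ^d$ and $R>0$,
\begin{gather}
w_n(\cdot+l)-w_n\to\langle z,l\rangle\quad\hbox{in }L^1(P_k\cap B_R),\label{c1}\\
\limsup_{n\to\infty}\int_{l+Y}\int_{B_R}h_k(x,y,w_n(y)-w_n(x))\,dy\dx\le M.\label{c2}
\end{gather}
Then there is $w\in\mathcal A(z)$ with $\int_Y\int_{\rr^d}h_k(x,y,w(y)-w(x))\,dy\dx\le M$.
\end{proposition}

\begin{proof}
Passing to a subsequence, we may suppose that the convergence in \eqref{c1} also holds almost everywhere in $P_k$. Let $\bigcup_mK_m$ be a cluster of $P_k$ as in Theorem \ref{t-dec}. By \eqref{c2} and \eqref{poinc-h},
$$
\limsup_{n\to\infty}\int_{K_m}\int_{K_m}|w_n(y)-w_n(x)|\,dy\dx<+\infty\qquad\hbox{for every }m.
$$
Subtracting from $w_n$ its average on $K_1$, we obtain $\limsup_n\|w_n\|_{L^1(K_m)}<+\infty$. By \eqref{c1} the same holds on each set $K_m+l$, and these countably many sets cover $P_k$.

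By Koml\'os' theorem and a diagonal argument, the arithmetic means of a subsequence converge almost everywhere in $P_k$ to a finite function $w$. By \eqref{c1}, $w(y+l)=w(y)+\langle z,l\rangle$ almost everywhere in $P_k$. Setting $w(y)=\langle z,y\rangle$ outside $P_k$, and modifying $w$ on a null set, we get $w\in\mathcal A(z)$.

Fix $R,\sigma>0$. Discarding finitely many terms does not change the limit of the means. So we may suppose that the integral in \eqref{c2} with $l=0$ is at most $M+\sigma$ for all $n$. By convexity the same is true for the means. By the lower semicontinuity of $h_k(x,y,\cdot)$ and Fatou's lemma it is true for $w$. Let $\sigma\to0$ and $R\to+\infty$.
\end{proof}

\begin{remark}\label{r-cell}\rm
Applying Proposition \ref{p-cell} to almost optimal functions $w_n\in\mathcal A(z_n)$ with $z_n\to z$, we see that $f_k$ is lower semicontinuous and that its infimum is attained. Clearly $f_k$ is convex and even, and $f_k(0)=0$. By \eqref{sum} the function $\fh$ has the same properties.

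Consider the quadratic case. Then $\fh$ is $2$-homogeneous, and sums and differences of test functions give
$$
\fh(z_1+z_2)+\fh(z_1-z_2)\le2\fh(z_1)+2\fh(z_2).
$$
So $V$ is a subspace. The same inequality for $\frac12(z_1\pm z_2)$ shows that equality holds on $V$, so $\fh$ is a quadratic form there.

If $f_k(z)=0$, then by \eqref{poinc} a minimizer $w$ is constant on each cluster of $P_k$. Hence $\langle z,l\rangle=w(y+l)-w(y)=0$ for $l\in G_k$. Conversely, let $z\perp G_k$ and let $\CC$ be a cluster of $P_k$. Then the function equal to $\langle z,l\rangle$ on $\CC+l$ is well defined on $P_k$ and has zero energy, so $f_k(z)=0$.
\end{remark}

\begin{proposition}[lower bound]\label{p-low}
Let $\Omega$ be any bounded open set. If $u_\e\rightharpoonup(u_k)$, then $\liminf\limits_{\e\to0}F_\e^k(u_\e)\ge I_{f_k}(u_k)$ for every $k$.
\end{proposition}

\begin{proof}
We may suppose that $F_\e^k(u_\e)$ has a finite limit. Let $v_\e(y)=u_\e(\e y)/\e$, and define the energy of the $j$-th cell and the corresponding measure by
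$$
e_\e(j)=\int_{(j+Y)\cap\e^{-1}\Omega}\int_{\e^{-1}\Omega}h_k(x,y,v_\e(y)-v_\e(x))\,dy\dx,\qquad\mu_\e=\e^d\sum_{j\in\ZZ^d}e_\e(j)\,\delta_{\e j}.
$$
The total mass of $\mu_\e$ is $F_\e^k(u_\e)$. Up to a subsequence, $\mu_\e$ converges weakly$^*$ to a measure $\mu$ with $\mu(\rr^d)\le\lim_\e F_\e^k(u_\e)$.

For $\psi\in C_c^\infty(\Omega)$ consider the lattice averages
$$
S_\e\psi(y)=\e^d\sum_{j\in\ZZ^d}\psi(\e j)\,u_\e(\e(j+y)),\qquad y\in\rr^d.
$$
By the Cauchy--Schwarz inequality,
\begin{equation}\label{S1}
\|S_\e\psi\|_{L^2(B_R)}\le C_R\|\psi\|_\infty.
\end{equation}
For $l\in\ZZ^d$ we have $(S_\e\psi)(\cdot+l)=S_\e(\psi(\cdot-\e l))$. Taylor's formula and \eqref{S1} then give
\begin{equation}\label{S2}
\frac{(S_\e\psi)(\cdot+l)-S_\e\psi}\e=-S_\e\langle\nabla\psi,l\rangle+O(\e)\qquad\hbox{in }L^2(B_R).
\end{equation}

\noindent
{\bf Claim 1.} For all $R$, the functions $S_\e\psi$ converge in $L^1(P_k\cap B_R)$ to the constant $\int_\Omega\psi u_k\dx$.

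\smallskip
Let $\bigcup_nK_n$ be a cluster of $P_k$, and let $c_\e$ be the average of $S_\e\psi$ on $K_1$. It is bounded by \eqref{S1}. By \eqref{poinc-e},
$$
\int_{K_n}\int_{K_n}|S_\e\psi(y)-S_\e\psi(x)|\,dy\dx\le C\e,
$$
so that $S_\e\psi-c_\e\to0$ in $L^1(K_n)$ for every $n$. By \eqref{S2} the same holds in $L^1(K_n+l)$ for every $l$. Thus $S_\e\psi-c_\e\to0$ in measure on $P_k\cap B_R$, and by \eqref{S1} also in $L^1(P_k\cap B_R)$. On the other hand,
$$
\int_{P_k\cap Y}S_\e\psi\,dy=\sum_j\psi(\e j)\int_{\e(j+Y)}\chi_{\e P_k}u_\e\dx\longrightarrow\theta_k\int_\Omega\psi u_k\dx.
$$
Hence $c_\e\to\int_\Omega\psi u_k\dx$, which proves the claim.

\medskip\noindent
{\bf Claim 2.} If $\varphi\in C_c^\infty(\Omega)$, $\varphi\ge0$ and $\int\varphi\dx=1$, then $z=-\int_\Omega u_k\nabla\varphi\dx$ satisfies $f_k(z)\le\int\varphi\,d\mu$.

\smallskip
Let $Z_\e=\e^d\sum_j\varphi(\e j)$, which tends to $1$. Let $\lambda_j=\e^d\varphi(\e j)/Z_\e$ and
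$$
w_\e=\frac{S_\e\varphi}{\e Z_\e}=\sum_j\lambda_j\,v_\e(j+\cdot).
$$
By \eqref{S2} and Claim 1, the functions $w_\e$ satisfy \eqref{c1}. Fix $l$ and $R$. For small $\e$ the sets $j+l+Y$ and $j+B_R$ lie in $\e^{-1}\Omega$ whenever $\lambda_j>0$. Since $\sum_j\lambda_j=1$, convexity and periodicity give
$$
\int_{l+Y}\int_{B_R}h_k(x,y,w_\e(y)-w_\e(x))\,dy\dx\le\sum_j\lambda_je_\e(j+l)=\frac1{Z_\e}\int\varphi(x-\e l)\,d\mu_\e(x).
$$
The right-hand side tends to $\int\varphi\,d\mu$. So \eqref{c2} holds with $M=\int\varphi\,d\mu$, and the claim follows from Proposition \ref{p-cell}.

\medskip
Taking $\varphi=\rho_\eta(x_0-\cdot)$ with $x_0\in\Omega(\eta)$ in Claim 2, we find that $f_k(\nabla(\rho_\eta*u_k))\le\rho_\eta*\mu$ in $\Omega(\eta)$. Integrating, and taking the supremum over $\eta$, we obtain $I_{f_k}(u_k)\le\mu(\rr^d)$.
\end{proof}

\begin{proposition}[upper bound]\label{p-up}
Assume {\rm(A)} or {\rm(B)}. For every $u\in L^2(\Omega)$ there are $u_\e\to u$ in $L^2(\Omega)$ such that $\limsup\limits_{\e\to0}F_\e(u_\e)\le I_{\fh}(u)$.
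\end{proposition}

\begin{proof}
The $\Gamma$-limsup is lower semicontinuous. By Proposition \ref{p-app} and Lemma \ref{l-maxmin} we may then suppose that
$$
u=\Lambda(\ell_1,\dots,\ell_N)\quad\hbox{in }\Omega,
$$
where the $\ell_i$ are distinct affine functions whose gradients $z_i$ satisfy $\fh(z_i)<+\infty$. From now on no regularity of $\Omega$ is used.

Let $w_i(y)=\langle z_i,y\rangle+\phi_i(y)$ be a minimizer for $\fh(z_i)$, and let $\Phi=\max_i|\phi_i|$. This function is periodic and finite, but need not be integrable. Define
$$
\ell_i^\e(x)=\ell_i(x)+\e\phi_i\Bigl(\frac x\e\Bigr),\qquad u_\e=\Lambda(\ell_1^\e,\dots,\ell_N^\e).
$$
Since $|\Lambda(s)-\Lambda(s')|\le\max_i|s_i-s_i'|$, we have $|u_\e-u|\le\e\Phi(\cdot/\e)$, so $u_\e\to u$ in measure. Set $g_i(x,y)=h(x,y,w_i(y)-w_i(x))$ and $g=\sum_ig_i$. The same Lipschitz bound and the monotonicity of $h$ in $|t|$ give
\begin{equation}\label{dom}
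h\Bigl(\frac x\e,\frac y\e,\frac{u_\e(y)-u_\e(x)}\e\Bigr)\le g\Bigl(\frac x\e,\frac y\e\Bigr)\qquad\hbox{for all }x,y\in\Omega.
\end{equation}

We improve this bound for most pairs. For $r,R>0$ let
\begin{gather*}
\Omega_r=\{x\in\Omega:|\ell_i(x)-\ell_j(x)|>r\hbox{ for all }i\ne j\},\qquad\Omega_r^i=\{x\in\Omega_r:u(x)=\ell_i(x)\},\\
W_R=\{(x,y):|y-x|\le R,\ \Phi(x)\le R,\ \Phi(y)\le R\}.
\end{gather*}
Suppose that $x\in\Omega_r^i$ and $(x/\e,y/\e)\in W_R$. For every $j$, both $\ell_j^\e(x)$ and $\ell_j^\e(y)$ differ from $\ell_j(x)$ by at most $CR\e$, which is less than $r/2$ for small $\e$. Hence the $N$-tuples $(\ell_j^\e(x))$ and $(\ell_j^\e(y))$ are ordered in the same way as $(\ell_j(x))$. The index selected by $\Lambda$ depends only on this order, so $u_\e=\ell_i^\e$ at both $x$ and $y$. For such pairs the left-hand side of \eqref{dom} equals $g_i(x/\e,y/\e)$.

Introduce the periodic functions
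$$
H_i(x)=\int_{\rr^d}g_i(x,y)\,dy,\qquad H=\sum_iH_i,\qquad H^R(x)=\int_{\{y:(x,y)\notin W_R\}}g(x,y)\,dy.
$$
We have $\int_YH_i\dx=\fh(z_i)$, and $\int_YH^R\dx\to0$ as $R\to+\infty$ by dominated convergence. We have shown that, for small $\e$,
$$
F_\e(u_\e)\le\sum_i\int_{\Omega_r^i}H_i\Bigl(\frac x\e\Bigr)dx+\int_{\Omega\setminus\Omega_r}H\Bigl(\frac x\e\Bigr)dx+\int_\Omega H^R\Bigl(\frac x\e\Bigr)dx.
$$
Since $\nabla u=z_i$ in $\Omega_r^i$, it follows that
$$
\limsup_{\e\to0}F_\e(u_\e)\le\int_\Omega\fh(\nabla u)\dx+|\Omega\setminus\Omega_r|\sum_i\fh(z_i)+|\Omega|\int_YH^R\dx.
$$
The last two terms vanish as $r\to0$ and $R\to+\infty$. Finally, we truncate $u_\e$ at the levels $\pm\|u\|_{L^\infty(\Omega)}$. This does not increase the energy, and turns convergence in measure into convergence in $L^2(\Omega)$.
\end{proof}

\begin{proof}[Proof of Theorems {\rm\ref{t-hom}} and {\rm\ref{t-multi}}]
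Theorem \ref{t-multi}(i) follows from Proposition \ref{p-low} and \eqref{sum}.

For (ii), note that $f_k\le\fh$, so Proposition \ref{p-up} applies to each $h_k$. It gives $u_\e^k\to u_k$ with $\limsup_\e F_\e^k(u_\e^k)\le I_{f_k}(u_k)$. For fixed $m$, the function $\sum_{k\le m}\chi_{\e P_k}u_\e^k$ has energy $\sum_{k\le m}F_\e^k(u_\e^k)$, and its squared norm tends to $\sum_{k\le m}\theta_k\|u_k\|_{L^2(\Omega)}^2$. Letting $m=m(\e)$ tend to infinity slowly enough, and using (i), we obtain the required sequence.

In Theorem \ref{t-hom}, the properties of $\fh$ and the form of the limit are given by Remarks \ref{r-cell} and \ref{r-quad}. The upper bound is Proposition \ref{p-up}. If $u_\e\to u$ in $L^2_{\rm loc}(\Omega)$, we apply Theorem \ref{t-multi}(i) on an open set $\Omega'\Subset\Omega$. For every $\eta>0$ this gives
$$
\liminf_{\e\to0}F_\e(u_\e)\ge\sum_kI_{f_k}(u,\Omega')\ge\int_{\Omega'(\eta)}\fh(\nabla(\rho_\eta*u))\dx.
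$$
We let $\Omega'$ increase to $\Omega$ and take the supremum over $\eta$.
\end{proof}

\begin{proof}[Proof of Corollary {\rm\ref{c-min}}]
All the functionals are strictly convex, coercive and lower semicontinuous on $L^2(\Omega)$, so the minimizers exist and are unique. Comparison with $0$ shows that $\{u_\e\}$ is bounded. By \eqref{sum}, $u_\e=g$ on $\Omega\cap\e P_0$, and $u_\e$ minimizes each of the functionals
$$
J_\e^k(u)=F_\e^k(u)+\int_{\Omega\cap\e P_k}(u-g)^2dx.
$$
If $u_\e\rightharpoonup(v_k)$ along a subsequence, then $(u_\e-g)^2\ge2(u_\e-g)(v_k-g)-(v_k-g)^2$ yields
$$
\liminf_{\e\to0}\int_{\Omega\cap\e P_k}(u_\e-g)^2dx\ge\theta_k\int_\Omega(v_k-g)^2dx.
$$
Together with Proposition \ref{p-low}, this shows that $\liminf_\e J_\e^k(u_\e)\ge m^k$. Proposition \ref{p-up} gives $\tilde u_\e\to u_k$ with $\limsup_\e J_\e^k(\tilde u_\e)\le m^k$. Hence $J_\e^k(u_\e)\to m^k$. Comparing $u_\e$ with $\frac12(u_\e+\tilde u_\e)$ we get
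$$
\|u_\e-\tilde u_\e\|_{L^2(\Omega\cap\e P_k)}^2\le2\bigl(J_\e^k(\tilde u_\e)-J_\e^k(u_\e)\bigr)\to0.
$$
Finally, $\sum_{k>n}J_\e^k(u_\e)\le\sum_{k>n}J_\e^k(0)$, and the latter sum tends to $\|g\|_{L^2(\Omega)}^2\sum_{k>n}\theta_k$. This is small for large $n$, so $m_\e\to\sum_km^k$.
\end{proof}

We conclude with two variants for kernels with finite second moment. As before, $E$ is arbitrary and no lower bound on $a$ is assumed.

\begin{proposition}[unbounded domains and boundary data]\label{p-dir}
In the quadratic case, suppose that $\int_{\rr^d}a(\xi)|\xi|^2d\xi<+\infty$ and that $\Omega$ has continuous boundary.

{\rm(i)} The infimum in \eqref{cellq} can be taken over locally bounded functions, and Theorem {\rm\ref{t-hom}} holds also if $\Omega$ is unbounded.

{\rm(ii)} If $\Omega$ is bounded, then on the space of $L^2(\rr^d)$ functions vanishing outside $\Omega$ the energies $F_\e(\cdot,\rr^d)$ $\Gamma$-converge to $I_{\fh}(\cdot,\rr^d)$ with respect to strong convergence.
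\end{proposition}

\begin{proof}
Linear functions have finite cell energy. So if $w=\langle z,\cdot\rangle+\phi$ is a minimizer, then $\phi$ has finite cell energy as well. By dominated convergence, truncating $\phi$ at a high level changes the energy of $w$ by an arbitrarily small amount. This proves the first assertion.

The lower bounds follow by exhaustion with bounded open sets, as in the proof of Theorem \ref{t-hom}. For the upper bounds, note that the operator $\Ah^{1/2}\nabla$ has constant coefficients. Hence the standard approximation by cut-off, translation along the vectors $\pm\nu_i$ in \eqref{segm}, mollification and interpolation converges in its graph norm. It thus suffices to consider $u$ piecewise affine on $\rr^d$ with compact support, contained in $\Omega$ in case (ii).

Construct $u_\e$ on $\rr^d$ as in Proposition \ref{p-up}, with bounded and almost optimal $\phi_i$, so that $|u_\e-u|\le C\e$. Replace $u_\e$ by ${\rm sign}(u_\e)(|u_\e|-C\e)^+$. This does not increase the energy, and the new function vanishes outside ${\rm supp}\,u$. Let $B$ be a ball containing the $1$-neighbourhood of ${\rm supp}\,u$. Pairs of points in $B$ are estimated as in Proposition \ref{p-up}, on $\Omega\cap B$ in case (i) and on $B$ in case (ii). The other pairs contribute at most
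$$
\frac C{\e^2}\int_{\{|\xi|\ge1/\e\}}a(\xi)\,d\xi\le C\int_{\{|\xi|\ge1/\e\}}a(\xi)|\xi|^2d\xi,
$$
which tends to $0$. A diagonal argument in the choice of the $\phi_i$ concludes the proof.
\end{proof}

\end{document}
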